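\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\diam{\mathop{\mathrm{diam}}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of global stability in 2D]{A short proof of global
stability for the Gel'fand-Calder\'on inverse problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the logarithmic stability estimate of Novikov and Santacesaria for
the planar Gel'fand-Calder\'on problem, with a better rate, from one
elementary Fourier identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D\subset\R^2$ is a bounded domain whose boundary is of class
$C^2$. Given a complex-valued potential $v\in C^1(\bar D)$, consider the problem
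\begin{equation}\label{equa}
-\Delta u+vu=0 \ \text{ in } D,\qquad u|_{\partial D}=f,
\end{equation}
and suppose that it has only the zero solution when $f=0$. Each
$f\in C^1(\partial D)$ then determines a unique solution $u\in H^1(D)$. The
Dirichlet-to-Neumann map $\Phi$ sends $f$ to the outer normal derivative of $u$,
which is characterised by Green's formula
\begin{equation}\label{green}
\int_{\partial D} w\,\Phi f\,ds=\int_D(\nabla u\cdot\nabla w+vuw)\,dx,
\qquad w\in H^1(D).
\end{equation}

The Gel'fand-Calder\'on problem \cite{G}, \cite{C} is to recover $v$ from $\Phi$.

In dimension three and higher, uniqueness goes back to \cite{SU}, \cite{N} and
logarithmic stability to Alessandrini \cite{A}. In the plane, uniqueness is due
to Nachman \cite{Na} for potentials of conductivity type and to Bukhgeim
\cite{B} without that restriction. It is now known in $L^p$ for every $p>1$
\cite{CW}, \cite{F}. The first stability estimate for general planar potentials
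was obtained by Novikov and Santacesaria \cite{NS}. Our purpose is to give a
short proof of their theorem, in the following slightly stronger form.

\begin{theo}\label{maintheo}
Suppose that the potentials $v_1,v_2\in C^2(\bar D)$ vanish on $\partial D$
together with their normal derivatives, that $\|v_j\|_{C^2(\bar D)}\le N$, and
that their Dirichlet-to-Neumann maps $\Phi_1,\Phi_2$ are defined. Put
\[
\varepsilon=\|\Phi_2-\Phi_1\|_{L^\infty(\partial D)\to L^\infty(\partial D)},
\qquad L=\log(3+\varepsilon^{-1}).
\]
Then, with $C$ depending only on $D$ and $N$,
\begin{equation}\label{est}
\|v_2-v_1\|_{L^\infty(D)}\le C L^{-1/2}.
\end{equation}
For $\varepsilon=0$ this is to be read as $v_1=v_2$.
\end{theo}

Theorem 1.1 of \cite{NS} has the same hypotheses and the bound
$CL^{-1/2}\log(3L)$. It follows from \eqref{est} because $\log(3L)>1$.
Santacesaria \cite{S} later obtained $CL^{-3/4}\log^2(3L)$ by refining the
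lemmata of \cite{NS}. Estimates in $L^2$ for less regular potentials are proved
in \cite{BIY}, and Mandache \cite{M} showed that a logarithmic modulus of
continuity cannot be avoided.
\smallskip

As in \cite{NS}, we insert Bukhgeim's solutions with quadratic phase into
Alessandrini's identity. In \cite{NS}, most of the work lies in estimating
singular oscillatory integrals, by removing small discs and integrating by parts
repeatedly. Here the oscillation enters only through the identity
\eqref{fourier}, which is a form of Fourier inversion. It gives the leading
term. It also shows that multiplication by $e^{i\tau x_1x_2}$ maps $H^1$ to
$H^{-1}$ with norm $O(\tau^{-1}\log\tau)$, and this one bound both constructs
the solutions and controls the remainder.

The closest earlier argument is that of Astala, Faraco and Rogers \cite{AFR},
which Tejero \cite{T} applied to stability and which offers another route to
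\eqref{est}. The idea of estimating the oscillating factor from a Sobolev space
to its dual, starting from a bound by $\tau^{-1}\|\hat f\|_{L^1}$, comes from
\cite[Lemma 2.1]{AFR}. Our Lemma \ref{lem2} is the case $s=2$ of
\cite[Lemma 4.2]{AFR}. Those authors work in $\dot H^s$ with $0<s<1$, and use
van der Corput's lemma, Besov spaces, real and complex interpolation and the
Hardy-Littlewood-Sobolev inequality. Our observation is that none of this is
needed at the endpoint $s=1$. There the multiplier bound follows from a single
frequency cut, as in the inequality of Brezis and Gallou\"et \cite{BG}.
Moreover, the second oscillating factor in Bukhgeim's operator acts on $L^2$ and
needs no estimate, and products with the potential are handled by the Leibniz
rule. Beyond basic Fourier analysis we use only the contraction principle and
the embeddings $H^1(\R^2)\subset L^4(\R^2)$ and $H^3(\R^2)\subset C^1_b(\R^2)$.
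\smallskip

Section \ref{secext}, which is not needed for Theorem \ref{maintheo}, shows that
the same estimates raise the exponent $1/2$ to any number below $4/3$.

\section{Bukhgeim-type solutions}\label{secsol}

We first set up the integral equation from which the solutions are obtained.
\smallskip

Write $z=x_1+ix_2$, $\partial=\partial/\partial z$ and
$\bar\partial=\partial/\partial\bar z$, so that $\Delta=4\partial\bar\partial$.
Let $B_R=\{|z|<R\}$. Integrals and norms are taken over $\R^2$ unless another
set is indicated, and
\[
\hat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f(x)\,dx,\qquad
\|f\|_{H^s}=\|(1+|\xi|^2)^{s/2}\hat f\|_{L^2}.
\]
For $\tau\ge1$ we put
\[
e_\tau=e^{i\tau x_1x_2}=e^{\tau(z^2-\bar z^2)/4},\qquad
\kappa=\frac{3+\log\tau}{\tau}.
\]

Fix $R>0$ and $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on
$B_R$. Define the truncated Cauchy transforms
\[
Tf=K*f,\qquad \bar Tf=\bar K*f,\qquad K(z)=\frac{\chi(z/3)}{\pi z}.
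\]
Since $\bar\partial(1/\pi z)=\delta$, we have $\bar\partial K=\delta+\rho$, where
$\rho\in C_c^\infty(\R^2)$ vanishes on $B_{3R}$. Thus $K$ and $\bar\partial K$
are finite measures, so $(1+|\xi|)\hat K$ is bounded. Also $\rho*f=0$ in $B_R$
if $f$ vanishes outside $B_{2R}$. These facts and their complex conjugates give
\begin{gather}
\|Tf\|_{H^{s+1}}+\|\bar Tf\|_{H^{s+1}}\le C(R)\|f\|_{H^s}
\quad\text{for every } s,\label{Tbound}\\
\bar\partial Tf=\partial\bar Tf=f\ \text{ in } B_R
\quad\text{if $f\in L^2$ vanishes outside } B_{2R}.\label{Tinv}
\end{gather}

Let $v\in C^1(\R^2)$ vanish outside $B_R$. Following \cite{B}, we consider the
equation
\begin{equation}\label{inteq}
r=g_\tau(v+vr),\qquad\text{where}\quad
g_\tau f=\tfrac14\,T\big(\chi\,\bar e_\tau\,\bar T(e_\tau f)\big).
\end{equation}
If $r\in H^1$ solves it, then
\begin{equation}\label{psi}
\psi=e^{\tau z^2/4}(1+r)\quad\text{satisfies}\quad \Delta\psi=v\psi
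\ \text{ in } B_R.
\end{equation}
Indeed, \eqref{Tinv} gives
$4\bar\partial\psi=e^{\tau\bar z^2/4}\,\bar T\big(e_\tau v(1+r)\big)$ in $B_R$.
Applying $\partial$ and using \eqref{Tinv} again, we get
$\Delta\psi=e^{\tau\bar z^2/4}e_\tau v(1+r)=v\psi$.

\section{Estimates for $e_\tau$ and $r$}

We need three estimates, whose proofs are given in section \ref{secpf}. The
first is the main one.

\begin{lem}\label{lem1}
For $f,h\in H^1$ and $\tau\ge1$,
\begin{equation}\label{bilin}
\Big|\int e_\tau fh\,dx\Big|\le\kappa\,\|f\|_{H^1}\|h\|_{H^1}.
\end{equation}
Equivalently, $\|e_\tau f\|_{H^{-1}}\le\kappa\|f\|_{H^1}$.
\end{lem}

\begin{lem}\label{lem2}
For $q\in H^2\cap L^1$ and $\tau\ge1$,
\[
\Big|q(0)-\frac{\tau}{2\pi}\int e_\tau q\,dx\Big|\le\tau^{-1/2}\|q\|_{H^2}.
\]
\end{lem}

\begin{lem}\label{lem3}
Let $v\in C^1(\R^2)$ vanish outside $B_R$, with $\|v\|_{C^1}\le N$. There are
constants $\tau_0\ge1$ and $C$, depending only on $R$ and $N$, such that for
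$\tau\ge\tau_0$ equation \eqref{inteq} has a solution $r\in H^1\cap C^1$ with
\begin{equation}\label{estr}
\|r\|_{H^1}\le C\kappa,\qquad \|r\|_{L^\infty}\le C\tau^3.
\end{equation}
\end{lem}

\section{Proof of Theorem \ref{maintheo}}\label{secmain}

Extend $v_1,v_2$ by zero and put $q=v_2-v_1$. Both $v_j$ and $\nabla v_j$ vanish
on $\partial D$, so the extensions belong to $C^1(\R^2)$ and have bounded weak
second derivatives. In particular $\|q\|_{H^2}\le C$. Take any $R$ with
$D\subset B_R$. The constants below depend only on $R$, $N$ and the length of
$\partial D$.

Let $u_j\in C^1(\bar D)$ solve $\Delta u_j=v_ju_j$ in $D$. The right side of
\eqref{green} is symmetric in $u$ and $w$, so
$\int_{\partial D}u_1\Phi_1u_2\,ds=\int_{\partial D}u_2\Phi_1u_1\,ds$.
Applying \eqref{green} to $u_2$ and to $u_1$ and subtracting, we obtain
Alessandrini's identity
\begin{equation}\label{aless}
\int q\,u_1u_2\,dx=\int_{\partial D}u_1\,(\Phi_2-\Phi_1)u_2\,ds.
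\end{equation}

For $\tau\ge\tau_0$, Lemma \ref{lem3} and \eqref{psi} provide solutions
\[
u_2=e^{\tau z^2/4}(1+r_2),\qquad u_1=e^{-\tau\bar z^2/4}(1+r_1),
\]
with $r_1,r_2$ satisfying \eqref{estr}. To get $u_1$, apply the lemma to the
potential $v_1(x_2,x_1)$ and then exchange $x_1$ and $x_2$. This reflection
preserves $\Delta$, $B_R$ and the norms, and turns $z^2$ into $-\bar z^2$.

On $\partial D$ we have $|u_j|\le C\tau^3e^{R^2\tau/4}$, so the right side of
\eqref{aless} is at most $Ce^{R^2\tau}\varepsilon$ in modulus. On the left side,
$u_1u_2=e_\tau(1+r_1+r_2+r_1r_2)$. By Lemma \ref{lem1}, H\"older's inequality and
the embedding $H^1\subset L^4$,
\begin{align*}
\Big|\int e_\tau q\,(r_1+r_2+r_1r_2)\,dx\Big|
&\le\kappa\|q\|_{H^1}\|r_1+r_2\|_{H^1}+\|q\|_{L^2}\|r_1\|_{L^4}\|r_2\|_{L^4}\\
&\le C\kappa^2\|q\|_{H^1}.
\end{align*}
Therefore
\begin{equation}\label{key}
\Big|\int e_\tau q\,dx\Big|\le C\kappa^2\|q\|_{H^1}+Ce^{R^2\tau}\varepsilon,
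\qquad\tau\ge\tau_0.
\end{equation}

Now place the origin at an arbitrary point of $D$ and take $R=\diam D$. The
constants do not depend on the point chosen. Since $\tau\kappa^2\le C\tau^{-1/2}$,
Lemma \ref{lem2} and \eqref{key} give
\begin{equation}\label{final}
\|q\|_{L^\infty(D)}\le C\tau^{-1/2}+Ce^{2R^2\tau}\varepsilon,
\qquad\tau\ge\tau_0.
\end{equation}

If $\varepsilon=0$, let $\tau\to\infty$. Otherwise put
$L_0=\max(4R^2\tau_0,\log4)$. When $L\ge L_0$ we have $\varepsilon\le1$, hence
$\varepsilon\le4e^{-L}$, and we may take $\tau=L/(4R^2)$. Then
$e^{2R^2\tau}\varepsilon\le4e^{-L/2}$, and \eqref{final} yields \eqref{est}. When
$L<L_0$, estimate \eqref{est} follows from $|q|\le2N$. \qed

\section{Proofs of the lemmata}\label{secpf}

The proofs rest on the identity
\begin{equation}\label{fourier}
\tau\int e_\tau f\,dx=\int e^{-i\xi_1\xi_2/\tau}\hat f(\xi)\,d\xi,
\qquad f,\hat f\in L^1.
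\end{equation}
By mollification and truncation it suffices to check it for a Schwartz function
$f$. Fourier inversion in the second variable gives
\[
\int_\R e^{i\tau x_1x_2}f(x_1,x_2)\,dx_1
=\int_\R e^{ix_2\xi_2}\hat f(-\tau x_2,\xi_2)\,d\xi_2 .
\]
Integrating in $x_2$ and substituting $\xi_1=-\tau x_2$, we get \eqref{fourier}.

\begin{proof}[Proof of Lemma \ref{lem1}]
Assume $\|f\|_{H^1}=\|h\|_{H^1}=1$. Let $f_0,h_0$ be obtained from $f,h$ by
discarding the frequencies $|\xi|>\tau$. Plancherel's theorem and the
Cauchy-Schwarz inequality give
\[
\|f-f_0\|_{L^2}\le\frac1\tau,\qquad
\|\hat f_0\|_{L^1}^2\le\int_{|\xi|\le\tau}\frac{d\xi}{1+|\xi|^2}
=\pi\log(1+\tau^2),
\]
and likewise for $h$. Hence $fh-f_0h_0=(f-f_0)h+f_0(h-h_0)$ has $L^1$ norm at
most $2/\tau$. The product $f_0h_0$ is integrable and has Fourier transform
$(2\pi)^{-1}\hat f_0*\hat h_0$, so \eqref{fourier} applies to it. Thus
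\[
\Big|\int e_\tau fh\,dx\Big|
\le\frac2\tau+\frac{\|\hat f_0\|_{L^1}\|\hat h_0\|_{L^1}}{2\pi\tau}
\le\frac{2+\frac12\log(1+\tau^2)}{\tau}\le\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Since $q\in H^2$, we have $\hat q\in L^1$ and $2\pi q(0)=\int\hat q\,d\xi$. Also
$|1-e^{-i\xi_1\xi_2/\tau}|\le\min(2,|\xi|^2/(2\tau))$. By \eqref{fourier} and the
Cauchy-Schwarz inequality, the quantity to be estimated is at most
\[
\frac{\|q\|_{H^2}}{2\pi}
\bigg(\int\min\Big(\frac2{|\xi|^2},\frac1{2\tau}\Big)^2d\xi\bigg)^{1/2}
=\frac{\|q\|_{H^2}}{\sqrt{2\pi\tau}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
The operator $4g_\tau$ is the composition
\[
H^1\xrightarrow{\ e_\tau\ }H^{-1}\xrightarrow{\ \bar T\ }L^2
\xrightarrow{\ \chi\bar e_\tau\ }L^2\xrightarrow{\ T\ }H^1 .
\]
By Lemma \ref{lem1} and \eqref{Tbound}, these four maps have norms at most
$\kappa$, $C$, $1$ and $C$. Moreover $\|v\|_{H^1}\le C$ and
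$\|vr\|_{H^1}\le C\|r\|_{H^1}$. So for $\tau\ge\tau_0(R,N)$ the map
$r\mapsto g_\tau(v+vr)$ is a contraction of $H^1$ with ratio at most $1/2$. Its
fixed point satisfies $\|r\|_{H^1}\le2\|g_\tau v\|_{H^1}\le C\kappa$.

On $B_{2R}$ the derivatives of $e_\tau$ of order $k$ are $O(\tau^k)$. Hence
\eqref{inteq} and \eqref{Tbound} also give
\[
\|r\|_{H^3}\le C\tau^2\big\|\bar T\big(e_\tau v(1+r)\big)\big\|_{H^2}
\le C\tau^2\|e_\tau v(1+r)\|_{H^1}\le C\tau^3 .
\]
The remaining assertions follow from $H^3\subset C^1_b$.
\end{proof}

\section{An extension of Theorem \ref{maintheo}}\label{secext}

The rate in \eqref{est} is limited by Lemma \ref{lem2}, and it improves if that
lemma is replaced by Plancherel's theorem. We let the centre of the phase vary
and estimate in $L^2$, as in \cite{BIY}, and we split frequencies as in
\cite{A}. To our knowledge, \eqref{estinf} improves on the previous best rate
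under these hypotheses, that of \cite{S}.

\begin{prop}\label{mainprop}
In the setting of Theorem \ref{maintheo}, put $\omega=L^{-1}\log^2(3L)$. Then
\begin{equation}\label{estinf}
\|v_2-v_1\|_{L^\infty(D)}\le C(D,N)\,\omega^{4/3}.
\end{equation}
If $m\ge2$ is an integer and the extension by zero of $v_2-v_1$ has norm at most
$M$ in $H^m(\R^2)$, then
\begin{equation}\label{estl2}
\|v_2-v_1\|_{L^2(D)}\le C(D,N,M,m)\,\omega^{m}.
\end{equation}
\end{prop}

\begin{proof}
Let $q$ be as in section \ref{secmain}. We may assume that $\varepsilon>0$ and
$0\in D$. Put $d=\diam D$ and $R=3d$. For $|a|\le2d$ the translate $D-a$ lies in
$B_R$, so \eqref{key} applies to it and gives, for $\tau\ge\tau_0$,
\[
2\pi\,\big|\widehat{e_\tau q}(\tau a_2,\tau a_1)\big|
=\Big|\int e_\tau(x-a)q(x)\,dx\Big|\le A,
\]
where $A=C\kappa^2\|q\|_{H^1}+Ce^{R^2\tau}\varepsilon$. This bounds
$\widehat{e_\tau q}$ on the disc $|\xi|\le2d\tau$. Outside the disc we use the
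gradient of $e_\tau q$. Since $|\nabla e_\tau|\le d\tau$ on $D$,
\[
\|q\|_{L^2}=\|\widehat{e_\tau q}\|_{L^2}
\le C\tau A+\frac{\|\nabla(e_\tau q)\|_{L^2}}{2d\tau}
\le C\tau A+\frac12\|q\|_{L^2}+\frac{\|q\|_{H^1}}{2d\tau}.
\]
As $\tau^{-1}\le\tau\kappa^2$, it follows that
\[
\|q\|_{L^2}\le C\tau\kappa^2\|q\|_{H^1}+Ce^{2R^2\tau}\varepsilon .
\]
H\"older's inequality on the Fourier side gives
$\|q\|_{H^1}\le\|q\|_{L^2}^{1-1/m}M^{1/m}$. By Young's inequality, the first term
on the right is therefore at most $\frac12\|q\|_{L^2}+C(\tau\kappa^2)^m$. Hence
\[
\|q\|_{L^2}\le C(\tau\kappa^2)^m+Ce^{2R^2\tau}\varepsilon .
\]
For $L\ge L_0$, take $\tau=L/(4R^2)$ as at the end of section \ref{secmain}. Then
$\tau\kappa^2\le C\omega$ and $e^{2R^2\tau}\varepsilon\le4e^{-L/2}\le C\omega^m$,
which proves \eqref{estl2}. For $L<L_0$ it suffices to use $|q|\le2N$.

The hypotheses of Theorem \ref{maintheo} always allow $m=2$ with $M=M(D,N)$, and
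they make $\nabla q$ Lipschitz on $\R^2$ with constant $CN$. By Taylor's formula,
$q(x)$ differs by at most $Ct^2$ from the mean of $q$ over the disc of centre $x$
and radius $t$. Thus
\[
|q(x)|\le Ct^2+t^{-1}\|q\|_{L^2}\le C(t^2+t^{-1}\omega^2),
\]
and the choice $t=\omega^{2/3}$ gives \eqref{estinf}.
\end{proof}

\end{document}
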